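\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{A Note on the Absolute Siegel Lemma over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\mb}{\overline{\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
This note concerns the least height of a vector in a Euclidean lattice of rank $n$ and covolume $1$ once the scalars are extended from $\Z$ to $\Qb$. The bound $\sqrt{n}$ of the absolute Siegel lemma is known to have the right order if the base may be any number field, but the known extremal examples cannot be defined over $\Q$. We prove that $\sqrt{n}$ is the right order over $\Q$ as well, and that most lattices reach it up to a logarithmic factor. Thus algebraic solutions of a typical linear equation with integer coefficients are not much smaller than rational ones.
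\end{abstract}

\maketitle

\section{Introduction}

By a lattice we mean a free $\Z$-module $\Lambda$ of finite rank with a Euclidean norm on $\Lambda\otimes\R$, which we extend to a Hermitian norm on $\Lambda\otimes\mathbb{C}$. Let $K$ be a number field and $x\in\Lambda\otimes K$ a nonzero vector. The coordinates of $x$ in a basis of $\Lambda$ generate a fractional ideal $\mathfrak{a}$ of $K$, and the height of $x$ is
$$H_\Lambda(x)=\Big(N(\mathfrak{a})^{-1}\prod_{\sigma\colon K\to\mathbb{C}}\Vert\sigma x\Vert\Big)^{1/[K:\Q]}.$$
It depends only on the line spanned by $x$ in $\Lambda\otimes\Qb$. The infimum of all these heights is the \emph{absolute minimum} $\lb(\Lambda)$. The height of a primitive vector of $\Lambda$ is its length, so $\lb(\Lambda)$ is at most the length $\lambda(\Lambda)$ of a shortest nonzero vector. In rank $n$, Minkowski's theorem therefore gives
\begin{equation}\label{upper}
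\lb(\Lambda)\leq\sqrt{n}\,\covol(\Lambda)^{1/n}.
\end{equation}
Our first result says that this is sharp up to an absolute constant.

\begin{theorem}\label{existence}
For every $n\geq1$ there is a lattice $\Lambda$ of rank $n$ with
$$\lb(\Lambda)>0.19\sqrt{n}\,\covol(\Lambda)^{1/n}.$$
\end{theorem}

If $\Z$ is replaced by the ring of integers of a number field, the bound coming from Minkowski's theorem involves the discriminant, as in the Siegel lemma of Bombieri and Vaaler \cite{BV83}. Roy and Thunder \cite{RT96} discovered that the discriminant can be removed if one admits vectors over $\Qb$. This is the absolute Siegel lemma. Zhang's theorem on successive minima \cite{Zh95} yields it with the constant
$$z_n=\exp\Big(\frac12\sum_{j=2}^n\frac1j\Big)\leq\sqrt{n},$$
see \cite{DP99}. So \eqref{upper} holds over every number field.

Gaudron and R\'emond proved an absolute Minkowski--Hlawka theorem \cite{GR13}, which shows that the order $\sqrt{n}$ is correct when the base field is arbitrary. They later showed that $z_n$ is then the exact constant \cite{GR17}. For large $n$ these extremal spaces cannot come from lattices over $\Z$, since $z_n/\sqrt{n}$ tends to $0.809\ldots$ while Minkowski's bound for $\lambda$ is asymptotically $0.483\ldots\sqrt{n}$. The classical Minkowski--Hlawka theorem does produce lattices over $\Z$, but it controls only rational vectors. This leaves the following question.

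\begin{question}\label{q1}
For lattices over $\Z$, does the passage to $\Qb$ reduce the order of the factor $\sqrt{n}$?
\end{question}

Theorem \ref{existence} answers it in the negative. We are not aware of an earlier lower bound over $\Z$ that tends to infinity with $n$. For the root lattices $A_n$, which are considered in this connection in \cite{BC13} and \cite{GR13}, the quotient $\lb/\covol^{1/n}$ is less than $\sqrt2$.

The lattices in Theorem \ref{existence} are special, whereas the Minkowski--Hlawka theorem describes a typical lattice. Let $X_n=\SL_n(\R)/\SL_n(\Z)$ be the space of lattices of covolume $1$ in $\R^n$, with its invariant probability measure.

\begin{question}\label{q2}
How large is $\lb(\Lambda)$ for most $\Lambda\in X_n$?
\end{question}

Siegel's mean value theorem \cite{Si45} shows that $\lambda(\Lambda)$ usually has order $\sqrt{n}$. A count of this kind is not available for $\lb$, because vectors of all degrees compete and there can be infinitely many of bounded height. Shapira and Weiss \cite{SW14} proved that most lattices of large rank have no sublattice of covolume less than $1$, which implies $\lb(\Lambda)\geq1$. We answer Question \ref{q2} up to a logarithm.

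\begin{theorem}\label{random}
There is an absolute constant $C$ such that, for all integers $n\geq2$ and $1\leq k\leq n$, the set of $\Lambda\in X_n$ with $\lb(\Lambda)\leq\sqrt{k}/18$ has measure at most $Ck(\log n)^2/n$.
\end{theorem}

In particular $\lb(\Lambda)=n^{1/2-o(1)}$ outside a set of measure $o(1)$.

Section \ref{sec:existence} contains the short proof of Theorem \ref{existence}. It uses the classical construction of lattices from a chain of binary codes, due to Leech, Barnes and Sloane \cite{LS71}, \cite{BS83}. The idea of sorting algebraic vectors by their number of nonzero coordinates goes back, to our knowledge, to \cite{GR13}.

Theorem \ref{random} is proved in Section \ref{sec:random}. There we show that a high symmetric power of a typical lattice is close to being semistable in the sense of Stuhler \cite{St76} and Grayson \cite{Gr84}. As in the work of Eskin and Margulis \cite{EM04}, the reason is that a random deformation tends to enlarge covolumes. Second derivatives of this kind are combined with canonical filtrations in \cite{RS24}. The last step of our proof is Herbst's argument from the theory of concentration of measure \cite{Le01}.

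We end with applications to linear equations and to quadratic forms over totally real fields.

\section{Proof of Theorem \ref{existence}}\label{sec:existence}

Sublattices may have any rank and carry the induced norm. A sublattice is primitive if the quotient is torsion free.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $\Lambda'$ be a sublattice of $\Lambda$ and $0\neq x\in\Lambda'\otimes\Qb$. Then $H_{\Lambda'}(x)\geq H_\Lambda(x)$, with equality if $\Lambda'$ is primitive.
\item If $x\in\Qb^n$ has exactly $s\geq1$ nonzero coordinates, then $H_{q\Z^n}(x)\geq q\sqrt{s}$ for every positive integer $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $x$ for $\Lambda$ are integral combinations of those for $\Lambda'$. Hence the ideal they generate is contained in the other one, and its norm is at least as large. If $\Lambda'$ is primitive, a basis of $\Lambda'$ extends to one of $\Lambda$ and the two ideals agree. This proves (1).

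Since $H_{q\Z^n}=qH_{\Z^n}$, we may take $q=1$ in (2). Let $x_1,\dots,x_s\in K$ be the nonzero coordinates and $d=[K:\Q]$. Each $x_i$ lies in $\mathfrak{a}$, so the inequality of arithmetic and geometric means gives
\[\prod_\sigma\Vert\sigma x\Vert\geq s^{d/2}\prod_{i=1}^s\vert N_{K/\Q}(x_i)\vert^{1/s}\geq s^{d/2}N(\mathfrak{a}).\qedhere\]
\end{proof}

Put $\delta_j=2^{-2j-1}$ for $j\geq0$.

\begin{lemma}\label{codes}
There is a sublattice $\Lambda\subseteq\Z^n$ of index less than $2^{1.85n}$ such that, for every $j\geq 0$, each vector of $\Lambda$ in $2^j\Z^n\setminus2^{j+1}\Z^n$ has at least $\delta_jn$ nonzero coordinates.
\end{lemma}

\begin{proof}
Start with $C_{-1}=0$. For $j\geq0$ let $C_j\supseteq C_{j-1}$ be maximal among the subspaces of $\F_2^n$ whose nonzero elements all have weight at least $\delta_jn$. Then $C_j=\F_2^n$ for large $j$. By maximality, every element of $\F_2^n$ has Hamming distance less than $\delta_jn$ from $C_j$. So the codimension $r_j$ of $C_j$ satisfies
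$$2^{r_j}\leq\sum_{i<\delta_jn}\binom{n}{i}\leq2^{n\eta(\delta_j)},$$
where $\eta$ is the binary entropy function. We have $\eta(1/2)=1$, $\eta(1/8)<0.544$ and $\eta(2^{-m})\leq2^{-m}(m+1.45)$. The last bound sums to less than $0.297$ over $m=5,7,9,\dots$. Hence $\sum_jr_j<1.85n$.

The reduction map $\SL_n(\Z)\to\mathrm{GL}_n(\F_2)$ is onto. We can therefore choose a basis $b_1,\dots,b_n$ of $\Z^n$ such that, for each $j$, the first $n-r_j$ vectors reduce to a basis of $C_j$. Let $j_i$ be the least $j$ for which $b_i$ reduces into $C_j$, and put $\Lambda=\bigoplus_i\Z\,2^{j_i}b_i$. Its index is $2^{\sum_ij_i}=2^{\sum_jr_j}$.

Suppose that $2^jy\in\Lambda$ with $y\in\Z^n\setminus2\Z^n$. The coefficient of $b_i$ in $y$ is even whenever $j_i>j$. Thus $y$ reduces to a nonzero element of $C_j$, which has weight at least $\delta_jn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
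Take $\Lambda$ from Lemma \ref{codes}, and let $0\neq x\in\Lambda\otimes\Qb=\Qb^n$ have support $S\subseteq\{1,\dots,n\}$. Let $j\geq 0$ be minimal with $\delta_jn\leq\vert S\vert$. The vectors of $\Lambda$ supported in $S$ form a primitive sublattice $\Lambda_S$, and $x\in\Lambda_S\otimes\Qb$. For $i<j$ we have $\vert S\vert<\delta_in$, so Lemma \ref{codes} shows that $\Lambda_S\subseteq2^j\Z^n$. Now Lemma \ref{basic} gives
\begin{equation}\label{half}
H_\Lambda(x)=H_{\Lambda_S}(x)\geq H_{2^j\Z^n}(x)\geq2^j\sqrt{\delta_jn}=\sqrt{n/2}.
\end{equation}
The theorem follows because $2^{-1/2-1.85}>0.19$.
\end{proof}

\section{Proof of Theorem \ref{random}}\label{sec:random}

We begin with the facts on slopes that we need. They are well known (see \cite{St76}, \cite{Gr84}, \cite{BC13}), and we include the short arguments.

The slope of a nonzero lattice $M$ is $\mu(M)=\log\covol(M)/\rk M$. We call $M$ stable if $\mu(W)>\mu(M)$ for every nonzero sublattice $W$ of smaller rank. Only finitely many sublattices have covolume below a given bound, so stability persists under small changes of the norm.

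A \emph{stable flag} is a chain $0=M_0\subsetneq\dots\subsetneq M_l=M$ of primitive sublattices whose successive quotients, with the quotient norms, are stable. Its slopes are the numbers $\mu(M_b/M_{b-1})$, each repeated $\rk(M_b/M_{b-1})$ times. We call the flag increasing if they do not decrease with $b$. An increasing stable flag exists: take for $M_1$ a sublattice of least rank among those of least slope, and continue in $M/M_1$.

\begin{lemma}\label{slopes}
Let $\mu_1\leq\dots\leq\mu_N$ be the slopes of an increasing stable flag of $M$.
\begin{enumerate}
\item If $\nu_1,\dots,\nu_N$ are the slopes of any stable flag of $M$ and $\psi$ is convex, then $\sum\psi(\mu_i)\leq\sum\psi(\nu_i)$.
\item The $\mu_i$ do not depend on the flag, and they vary continuously with the norm.
\item We have $\log\lb(M)\geq\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(M_b)$ be the flag with slopes $\nu_i$, and reorder these so that $\nu_1\leq\dots\leq\nu_N$. Let $W$ be a sublattice of rank $r$. The map
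$$(W\cap M_b)/(W\cap M_{b-1})\to M_b/M_{b-1}$$
is injective and does not increase norms, and its target is stable. Multiplying covolumes, we get $\log\covol(W)\geq\nu_1+\dots+\nu_r$.

It follows that $\mu_1+\dots+\mu_r\geq\nu_1+\dots+\nu_r$ whenever $r$ is the rank of a member of the increasing flag. Between two such ranks the left side is linear in $r$ and the right side is convex. So the inequality holds for all $r$, with equality for $r=N$, and Karamata's inequality gives (1).

Applied to the increasing flag itself, the first paragraph shows that $r\mapsto\mu_1+\dots+\mu_r$ is the largest convex minorant of $r\mapsto\min_{\rk W=r}\log\covol(W)$. This gives (2).

For (3), let $K$ be a Galois number field. For a subspace $U\subseteq M\otimes K$ of dimension $r$, let $h(U)$ be the logarithm of the height of $\bigwedge^rU$ with respect to $\bigwedge^rM$. We use the standard inequality $h(U+U')+h(U\cap U')\leq h(U)+h(U')$, see \cite{Gr84}. The minimum of $h(U)/\dim U$ is attained by Northcott's theorem, and by this inequality a sum of minimizers is a minimizer. The largest minimizer is Galois invariant, hence spanned by a primitive sublattice of $M$. So the minimum is at least $\mu_1$, and (3) is the case of a line.
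\end{proof}

From now on we fix $n\geq2$ and $1\leq k\leq n$. Let $V_m\subseteq(\R^n)^{\otimes m}$ be the Euclidean space of symmetric tensors, and let $N_m=\binom{n+m-1}{m}\leq n^m$ be its dimension. Put $N=N_k$. To $\Lambda\in X_n$ we attach the lattice
$$M(\Lambda)=V_k\cap\Lambda^{\otimes k},$$
and $\mu_1\leq\dots\leq\mu_N$ now denote its slopes as in Lemma \ref{slopes}. They are continuous functions on $X_n$. Since $\SL_n(\R)$ acts on $V_k$ with determinant $1$, their mean $\mb$ is constant. All implied constants below are absolute.

\begin{lemma}\label{sym}
We have
$$k\log\lb(\Lambda)\geq\mu_1,\qquad\mb\geq\frac{k}{2}\log\frac{k}{2e},\qquad\int_{X_n}(\mu_N-\mu_1)^2\ll k^2n^4.$$
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be a basis of $\Lambda$. For a multi-index $\alpha$ with $\vert\alpha\vert=k$, let $b_\alpha$ be the sum of the tensors $b_{i_1}\otimes\dots\otimes b_{i_k}$ in which each $b_i$ occurs $\alpha_i$ times. The $b_\alpha$ form a basis of $M(\Lambda)$, in which $x^{\otimes k}$ has the coordinates $x^\alpha$. Hence $H_{M(\Lambda)}(x^{\otimes k})=H_\Lambda(x)^k$, and Lemma \ref{slopes}(3) gives the first claim.

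For the standard basis of $\Z^n$, the $b_\alpha$ are orthogonal and $\Vert b_\alpha\Vert^2=k!/\alpha!$. We have $a!\leq2^{\binom a2}$, and the mean of $\sum_i\binom{\alpha_i}{2}$ over all $\alpha$ is
$$n\binom{n+k-1}{k-2}\Big/\binom{n+k-1}{k}=\frac{k(k-1)}{n+1}\leq k.$$
Thus $2\mb\geq\log k!-k\log2$, which implies the second claim.

The sublattices of $M(\Z^n)$ have slope at least $0$. Its quotients are generated by vectors of length at most $\sqrt{k!}$, so they have slope at most $\frac12\log k!$. Since $\mu_1$ is the slope of a sublattice and $\mu_N$ that of a quotient, for $\Lambda=g\Z^n$ we get
$$\mu_N-\mu_1\leq\tfrac12\log k!+k\log\big(\Vert g\Vert_{\rm op}\Vert g^{-1}\Vert_{\rm op}\big).$$
By Hermite reduction we may assume that the product of the lengths of the columns of $g$ is at most $2^{n^2}$. Put $u=\min(1,\lambda(\Lambda))$. Then the columns of $g$ have length at most $2^{n^2}u^{-n}$, and by Cramer's rule the rows of $g^{-1}$ have length at most $2^{n^2}u^{-1}$. Hence
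$$\mu_N-\mu_1\ll k\big(n^2+n\log(1/u)\big).$$
The unit ball has volume less than $6$ in every dimension. So by Siegel's mean value theorem \cite{Si45}, the set where $\lambda(\Lambda)\leq t$ has measure at most $6t^n$. This gives $\int_{X_n}(\log u)^2\ll1$ and the third claim.
\end{proof}

We have to show that $\mu_1$ is usually close to $\mb$. The next lemma says that a small subspace of $V_k$ is far from being invariant.

Spaces of operators are given the inner product $\langle A,B\rangle=\Tr(B^*A)$. For a real $n\times n$ matrix $Y$, let $\widehat{Y}$ be the derivative at $t=0$ of the action of $e^{tY}$ on $V_m$. Fix an orthonormal basis $\mathcal{Y}$ of the symmetric matrices of trace zero, and put
$$\mathcal{S}(A)=\sum_{Y\in\mathcal{Y}}\big\Vert[\widehat{Y},A]\big\Vert^2\qquad\text{for }A\in\End(V_m).$$

\begin{lemma}\label{iso}
If $P$ is an orthogonal projection of rank $r\geq1$ on $V_k$, then
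$$\log\frac{N}{r}\leq\frac{6\log n}{n}\cdot\frac{\mathcal{S}(P)}{r}.$$
\end{lemma}

\begin{proof}
Let $\partial_a\colon V_m\to V_{m-1}$ be $\sqrt{m}$ times the contraction with the $a$-th standard basis vector. These operators commute with each other and satisfy $[\partial_a,\partial_b^*]=\delta_{ab}$, and $\sum_a\partial_a^*\partial_a=m$ on $V_m$. With $E_{ab}=\partial_a^*\partial_b$ we have $\widehat{Y}=\sum Y_{ab}E_{ab}$. For $A\in\End(V_m)$ define
$$T(A)=\sum_a\partial_aA\partial_a^*\in\End(V_{m-1}),\qquad\Delta(A)=\frac12\sum_{a,b}[E_{ba},[E_{ab},A]].$$
The commutation relations show that $T$ and $T^*$ commute with each map $[E_{ab},\cdot\,]$. They also give $\sum_{a,b}E_{ba}E_{ab}=c_m$ on $V_m$, where $c_m=m(n+m-1)$. Expanding the double commutator, we find
\begin{equation}\label{casimir}
T^*T=c_m-\Delta\qquad\text{on }\End(V_m).
\end{equation}
In particular, the self-adjoint operator $\Delta$ commutes with $T$ and with each $[E_{ab},\cdot\,]$.

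An eigenvector of $\Delta$ in $\End(V_m)$ is either killed by $T$, and then has eigenvalue $c_m$, or mapped to an eigenvector in $\End(V_{m-1})$ with the same eigenvalue. By induction, $\End(V_k)$ is the orthogonal sum of the eigenspaces $U_0,\dots,U_k$ belonging to $c_0,\dots,c_k$. By \eqref{casimir},
\begin{equation}\label{norms}
\Vert T^{k-m}A\Vert^2=\Vert A\Vert^2\prod_{i=m+1}^k(c_i-c_j)\qquad\text{for }A\in U_j\text{ and }j\leq m\leq k.
\end{equation}
Taking $m=j=0$, we see that $U_0$ consists of the scalars.

Next we claim that
\begin{equation}\label{gap}
\mathcal{S}(A)\geq jn\Vert A\Vert^2\qquad\text{for }A\in U_j.
\end{equation}
On $U_j$ the map $T^{k-j}$ is a nonzero multiple of an isometry, and it commutes with each $[E_{ab},\cdot\,]$. So it suffices to prove the inequality for $A\in\End(V_j)$ with $\Delta A=c_jA$. The identity matrix acts on $V_j$ as a scalar, so we may replace $\mathcal{Y}$ by an orthonormal basis of all symmetric matrices. With $F=\sum_{a,b}E_{ab}^2$ this gives
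\begin{align*}
\mathcal{S}(A)&=\frac14\sum_{a,b}\big\Vert[E_{ab}+E_{ba},A]\big\Vert^2\\
&=\langle\Delta A,A\rangle+\frac12\langle FA+AF,A\rangle-\sum_{a,b}\langle\partial_bA\partial_a^*,\partial_aA\partial_b^*\rangle.
\end{align*}
Here $F=j+(\sum_a\partial_a^2)^*(\sum_a\partial_a^2)\geq j$. By the Cauchy--Schwarz inequality, the last sum is at most $\sum_{a,b}\Vert\partial_aA\partial_b^*\Vert^2=j^2\Vert A\Vert^2$. As $c_j+j-j^2=jn$, the claim follows.

Write $P=\sum P_j$ with $P_j\in U_j$, and put $\beta=\mathcal{S}(P)/(rn)$. The $U_j$ are orthogonal and stable under each $[\widehat{Y},\cdot\,]$, so $\mathcal{S}(P)=\sum\mathcal{S}(P_j)$. Using \eqref{gap} we obtain
$$\sum_j\Vert P_j\Vert^2=r,\qquad\Vert P_0\Vert^2=\frac{r^2}{N},\qquad\sum_jj\Vert P_j\Vert^2\leq\beta r.$$
We must show that $\log(N/r)\leq6\beta\log n$. The three relations imply $1-r/N\leq\beta$. If $\beta<1/2$, this gives $\log(N/r)\leq2\beta$, which is enough. Otherwise let $m=\lfloor2\beta\rfloor\geq1$. If $m\geq k$, then $\log N\leq m\log n$, which is also enough.

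It remains to treat $1\leq m<k$. Since $m+1>2\beta$, we have $\sum_{j\leq m}\Vert P_j\Vert^2\geq r/2$. The operator $T^{k-m}P$ is positive semidefinite with trace $r\,k!/m!$, so its norm is at most this number. For $j\leq m<i$ we have $c_j/c_i\leq m/i$ and $c_i/i^2=N_i/N_{i-1}$. Therefore
$$\prod_{i=m+1}^k(c_i-c_j)\geq\Big(\frac{k!}{m!}\Big)^2\frac{N}{N_m}\binom{k}{m}^{-1}.$$
The operators $T^{k-m}P_j$ lie in distinct eigenspaces of $\Delta$ and are thus orthogonal. So \eqref{norms} yields
$$r^2\geq\frac{r}{2}\cdot\frac{N}{N_m}\binom{k}{m}^{-1}.$$
Hence $N/r\leq2n^{2m}\leq n^{3m}\leq n^{6\beta}$.
\end{proof}

For $s>0$ we define continuous functions on $X_n$ by
$$G_s=\frac1s\log\Big(\frac1N\sum_{i=1}^Ne^{-s(\mu_i-\mb)}\Big),\qquad q_i=\frac{e^{-s\mu_i}}{\sum_je^{-s\mu_j}},\qquad D_s=\sum_{i=1}^Nq_i\log(Nq_i).$$
Then $0\leq G_s\leq\mu_N-\mu_1$, so $G_s$ is integrable by Lemma \ref{sym}. Moreover $D_s\geq0$, and differentiation gives
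\begin{equation}\label{herbst}
\frac{d}{ds}G_s=\frac{D_s}{s^2}.
\end{equation}

\begin{lemma}\label{entropy}
For every $s>0$ we have $\displaystyle\int_{X_n}D_s\leq\frac{6sk^2\log n}{n}$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and an increasing stable flag $(M_b)_{0\leq b\leq l}$ of $M(\Lambda)$. Let $r_b$ be the rank of $M_b$ and $P_b$ the orthogonal projection onto its span. Put $d_b=r_b-r_{b-1}$. Let $p_b$ be the common value of the $q_i$ with $r_{b-1}<i\leq r_b$, and set $p_{l+1}=0$.

The numbers $w_b=r_b(p_b-p_{b+1})$, $1\leq b\leq l$, are nonnegative and sum to $1$. The probability vector $(q_i)$ is the mixture, with weights $w_b$, of the uniform distributions on $\{1,\dots,r_b\}$. The convexity of $x\log x$ and Lemma \ref{iso} give
\begin{equation}\label{mixture}
D_s\leq\sum_bw_b\log\frac{N}{r_b}\leq\frac{6\log n}{n}\sum_b(p_b-p_{b+1})\,\mathcal{S}(P_b).
\end{equation}

Let $Y\in\mathcal{Y}$, so that $M(e^{tY}\Lambda)=e^{t\widehat{Y}}M(\Lambda)$. Put
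$$\ell_b(t)=\log\covol(e^{t\widehat{Y}}M_b),\qquad\nu_b(t)=\frac{\ell_b(t)-\ell_{b-1}(t)}{d_b}.$$
The difference $\ell_b(t)-\ell_b(0)$ is half the logarithm of the determinant of $P_be^{2t\widehat{Y}}P_b$ on the span of $M_b$. Expanding to second order, we get
$$\ell_b'(0)=\Tr(P_b\widehat{Y}),\qquad\ell_b''(0)=\big\Vert[\widehat{Y},P_b]\big\Vert^2.$$
In particular $\nu_b'(0)=\Tr((P_b-P_{b-1})\widehat{Y})/d_b$ is given by a linear form in $Y$. This form is bounded by $\Vert\widehat{Y}\Vert_{\rm op}\leq k\Vert Y\Vert$, and therefore
\begin{equation}\label{first}
\sum_{Y\in\mathcal{Y}}\nu_b'(0)^2\leq k^2.
\end{equation}

For small $\vert t\vert$ the flag $(e^{t\widehat{Y}}M_b)$ is still stable, though perhaps no longer increasing. Lemma \ref{slopes}(1) gives
$$G_s(e^{tY}\Lambda)\leq\Phi_Y(t):=\frac1s\log\Big(\frac1N\sum_bd_be^{-s(\nu_b(t)-\mb)}\Big),$$
with equality at $t=0$. The function $\Phi_Y$ is smooth. Differentiating twice and summing by parts, we find
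\begin{equation}\label{second}
\Phi_Y''(0)\leq s\sum_bd_bp_b\,\nu_b'(0)^2-\sum_b(p_b-p_{b+1})\big\Vert[\widehat{Y},P_b]\big\Vert^2.
\end{equation}
Consider the second differences
$$Q_Y(t,\Lambda)=t^{-2}\big(G_s(e^{tY}\Lambda)+G_s(e^{-tY}\Lambda)-2G_s(\Lambda)\big).$$
We have just seen that $\limsup_{t\to0}Q_Y(t,\Lambda)\leq\Phi_Y''(0)$. We sum over $Y$ and use \eqref{mixture}, \eqref{first}, \eqref{second} and $\sum_bd_bp_b=1$. This gives
\begin{equation}\label{drift}
\limsup_{t\to0}\sum_{Y\in\mathcal{Y}}Q_Y(t,\Lambda)\leq sk^2-\frac{n}{6\log n}D_s(\Lambda).
\end{equation}

For a single $Y$, \eqref{first} and \eqref{second} show that $\limsup_{t\to0}Q_Y(t,\Lambda)\leq sk^2$ at every point of $X_n$. A continuous function of one variable whose upper symmetric second derivative is nowhere positive is concave. Hence $t\mapsto G_s(e^{tY}\Lambda)-sk^2t^2/2$ is concave, and so $Q_Y(t,\Lambda)\leq sk^2$ for all $t\neq0$ and all $\Lambda$.

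On the other hand, $Q_Y(t,\cdot)$ has integral zero because the measure is invariant. By Fatou's lemma, applied along $t=1,\frac12,\frac13,\dots$, the right side of \eqref{drift} has a nonnegative integral. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Let $s_0=n^{-5}$. Hoeffding's lemma gives $G_{s_0}\leq s_0(\mu_N-\mu_1)^2/8$, so $\int G_{s_0}\ll k^2/n$ by Lemma \ref{sym}. We integrate \eqref{herbst} from $s_0$ to $n$ and apply Lemma \ref{entropy}:
$$\int_{X_n}G_n\leq\int_{X_n}G_{s_0}+\frac{6k^2\log n}{n}\int_{s_0}^n\frac{ds}{s}\ll\frac{k^2(\log n)^2}{n}.$$
As $G_n\geq0$, the set where $G_n>k$ has measure $\ll k(\log n)^2/n$.

Let $\Lambda$ lie outside this set. Keeping only the term $i=1$ in the definition of $G_n$, we get
$$\mu_1\geq\mb-G_n-\frac{\log N}{n}\geq\mb-2k.$$
Lemma \ref{sym} now shows that $\lb(\Lambda)\geq e^{-2}\sqrt{k/(2e)}>\sqrt{k}/18$.
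\end{proof}

\section{Applications}

We first restate our answers to Questions \ref{q1} and \ref{q2} in the original setting of Siegel's lemma. Write $H$ for the height attached to the standard lattice.

\begin{example}
Let $n\geq2$ and let $c\in\Z^{n+1}$ be primitive. The integer solutions of
\begin{equation}\label{equation}
c_0x_0+\dots+c_nx_n=0
\end{equation}
form a primitive sublattice $\Lambda_c\subseteq\Z^{n+1}$ of rank $n$ and covolume $\Vert c\Vert$. By Minkowski's theorem there is a nonzero integer solution with $H(x)\leq\sqrt{n}\,\Vert c\Vert^{1/n}$. By Lemma \ref{basic}, the infimum of $H$ on the nonzero algebraic solutions is $\lb(\Lambda_c)$.

Schmidt \cite{Sch98} proved that the similarity classes of the lattices $\Lambda_c$, ordered by $\Vert c\Vert$, are equidistributed for the measure induced from $X_n$. The function $\lb/\covol^{1/n}$ is continuous and invariant under similarities. So Theorem \ref{existence} provides a nonempty open set of classes, and Theorem \ref{random} bounds the measure of a closed one. We conclude:
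\begin{enumerate}
\item For a set of $c$ of positive lower density, every nonzero algebraic solution of \eqref{equation} satisfies $H(x)>0.19\sqrt{n}\,\Vert c\Vert^{1/n}$.
\item For $1\leq k\leq n$, the $c$ for which \eqref{equation} has a nonzero algebraic solution with $H(x)\leq\frac{1}{18}\sqrt{k}\,\Vert c\Vert^{1/n}$ have upper density at most $Ck(\log n)^2/n$.
\end{enumerate}
\end{example}

The lattice of Section \ref{sec:existence} also gives a quadratic form whose minimum stays large under every totally real extension of scalars.

\begin{example}
Let $f\in\Z[x_1,\dots,x_n]$ be the squared norm on the lattice $\Lambda$ of Lemma \ref{codes}, written in a basis of $\Lambda$. It is positive definite, and its determinant is less than $2^{3.7n}<13^n$. Let $K$ be any totally real number field and $0\neq x\in\mathcal{O}_K^n$. The coordinates of $x$ generate an integral ideal, and $\sigma(f(x))=\Vert\sigma x\Vert^2$ for every embedding $\sigma$. Hence \eqref{half} gives
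$$N_{K/\Q}(f(x))\geq(n/2)^{[K:\Q]}.$$
\end{example}

\begin{remark}
We have not determined the best constant in Theorem \ref{existence}. The value $0.19$ may be compared with $(2\pi e)^{-1/2}=0.241\ldots$, which is what the Minkowski--Hlawka theorem gives for rational vectors alone. We do not know whether the logarithm in Theorem \ref{random} can be removed, nor whether $\lb(\Lambda)=\lambda(\Lambda)$ for most lattices of large rank.
\end{remark}

\end{document}
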